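\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\res}{\mathit{res}}
\newcommand{\act}[1]{\mathtt{#1}}

\title{Deciding Program Equivalence without Predicate Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To prove two programs equivalent by means of constrained Horn clauses, one usually aligns their executions, by Predicate Pairing or a similar product construction, and then searches for an invariant of the product. Neither step is guaranteed to succeed. We show that both can be dispensed with for a class of \emph{single-pass programs}. These programs traverse any number of lists in a data-dependent order, retain list elements and test them with uninterpreted predicates, run nested and interleaved loops whose bounds are read from the lists, and update accumulators linearly, with coefficients that are polynomial in the retained data.

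We prove that equivalence of single-pass programs is decidable, with no assumption on how the two executions are related. When the numbers of lists, counters, registers and predicates are fixed, the problem is solvable in randomized polynomial time. The proof shows that a least counterexample, of size $n$, can still be detected after its cells have been merged into $O(\log^2 n)$ classes. A dimension argument over a division ring then bounds $n$ by a power of $\log n$, and hence bounds $n$. As consequences we decide non-interference, and equivalence of bounded-degree computations on lists of lists. Equivalence becomes undecidable if loop bounds can be copied.
\end{abstract}

\noindent\textbf{Keywords:} Program Verification, Constrained Horn Clauses, Relational Properties of Programs, Program Equivalence, Multitape Automata

\section{Introduction}

The equivalence of two programs can be expressed as the satisfiability of a set of \emph{constrained Horn clauses} (CHCs). De~Angelis, Fioravanti, Pettorossi and Proietti~\cite{DFPP} observed that such clauses often have no model that a solver can express, unless the predicates of the two programs are first combined. Their \emph{Predicate Pairing} strategy performs this combination, and it succeeds when the executions can be kept in step so that a simple relation holds between their states. The strategy is a heuristic. Its authors also leave for future work the verification of optimizations at a schematic level, that is, in the presence of uninterpreted operations.

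Consider the programs of Figure~\ref{fig:jobs}. Both check whether the jobs in list \texttt{J} can be served, one unit at a time, from the supplies in list \texttt{S}. Program \texttt{seq} uses one worker and program \texttt{par} uses two.

\begin{figure}[ht]
\begin{verbatim}
   bool take(list s, nat c) {            // s and c passed by reference
      while (c == 0) { if (s == []) return false;  c = pop(s); }
      c--;  return true; }

   int seq(list J, list S) { nat a = 0, c = 0;
      while (take(J,a)) { if (!take(S,c)) return 0; }
      return 1; }

   int par(list J, list S) { nat a = 0, b = 0, c = 0;  bool u, v;
      do { u = take(J,a);  if (u && !take(S,c)) return 0;
           v = take(J,b);  if (v && !take(S,c)) return 0;
      } while (u || v);
      return 1; }
\end{verbatim}
\caption{Two equivalent programs on lists of natural numbers.}\label{fig:jobs}
\end{figure}

Their equivalence is encoded by the following clauses, together with similar clauses for $\mathit{par}$:

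\smallskip
\noindent
1.\ $\mathit{false}\leftarrow Y1\neq Y2,\ \mathit{seq}(J,0,S,0,Y1),\ \mathit{par}(J,0,0,S,0,Y2)$\\
2.\ $\mathit{seq}([\,],0,S,C,1)\leftarrow$\\
3.\ $\mathit{seq}([X|J],0,S,C,Y)\leftarrow \mathit{seq}(J,X,S,C,Y)$\\
4.\ $\mathit{seq}(J,A,S,C,Y)\leftarrow A>0,\ C>0,\ \mathit{seq}(J,A-1,S,C-1,Y)$\\
5.\ $\mathit{seq}(J,A,[X|S],0,Y)\leftarrow A>0,\ \mathit{seq}(J,A,S,X,Y)$\\
6.\ $\mathit{seq}(J,A,[\,],0,0)\leftarrow A>0$
\smallskip

Suppose that \texttt{J} holds one long job followed by many short ones. If the executions are kept in step on \texttt{S}, they drift apart on \texttt{J}, and conversely. Thus the natural invariants mention sums of unbounded list segments, which do not occur in the clauses.

The classical result on equivalence without alignment is the theorem of Harju and Karhum\"aki on multitape automata~\cite{HK}. It does not apply here either. Even if numbers are written in unary, \texttt{par} does not read \texttt{J} from left to right, because one worker stays inside a job while the other goes through arbitrarily many later jobs. Each job behaves as a tape of its own, and the number of these tapes is unbounded.

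Our two main contributions are the following.

(1) We prove that equivalence is decidable for \emph{single-pass programs}, a class that contains those of Figure~\ref{fig:jobs} and allows uninterpreted predicates and functions. We give an explicit bound on the size of a least counterexample (Theorem~\ref{thm:main}) and a randomized polynomial-time algorithm for fixed numbers of variables (Theorem~\ref{thm:rp}).

(2) We prove a preservation result on which (1) rests. The counterexamples of size $n$ are recorded by a polynomial whose indeterminates are indexed by list cells. This polynomial stays nonzero under some identification of the cells into $O(\log^2 n)$ classes, which we call \emph{colours} (Theorem~\ref{thm:few}).

The link between the two is as follows. After the identification, a program need only remember the colour of the cell that each variable came from. With $D$ colours and $e$ such variables it becomes a multitape automaton with about $N D^{e}$ states, where $N$ depends only on the programs. The argument of Harju and Karhum\"aki then gives, roughly, $n<N D^{e}$. With one colour per cell this inequality says nothing. With $D=O(\log^2 n)$ it bounds $n$.

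Section~\ref{sec:prog} defines single-pass programs. Section~\ref{sec:col} proves the preservation result, and Section~\ref{sec:dec} derives the decision procedure. Section~\ref{sec:cases} presents applications and limits. Section~\ref{sec:rel} discusses related work and the cases that remain open.

\section{Single-Pass Programs and Their Clauses}\label{sec:prog}

We fix input lists $s_1,\dots,s_k$, with $k\ge1$. Each is either a \emph{number list}, with elements in $\mathbb N$, or a \emph{data list}. We also fix finitely many predicate and function symbols. An \emph{interpretation} consists of a domain for the data, an element $\bot$ of that domain, a relation for each predicate symbol, and an integer-valued function for each function symbol.

A program has \emph{counters} $c_1,\dots,c_m$, which hold natural numbers, \emph{registers} $d_1,\dots,d_r$, which hold data, and a row vector $a=(a_1,\dots,a_h)$ of integer \emph{accumulators}. We assume $m,r\ge1$ and write
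\[ e=m+r,\qquad g=k+e. \]
By $\vec d$ we denote a tuple of registers. Logarithms are in base~2.

\begin{definition}[Single-Pass Program]
A \emph{single-pass program} is a finite directed graph with an initial node and a final node, whose edges are labelled by \emph{actions}. The final node has no outgoing edges. The edges leaving any other node have one of the following forms.

\smallskip\noindent
(C1) Two edges $\act{empty}(s)$ and $\act{read}(s,x)$. The first is enabled if list $s$ is empty. Otherwise the second is enabled, and it moves the head of $s$ into $x$. Here $x$ is a counter if $s$ is a number list, and a register otherwise.

\smallskip\noindent
(C2) Two edges $\act{zero}(c)$ and $\act{dec}(c)$. The first is enabled if $c=0$. Otherwise the second is enabled, and it decrements $c$.

\smallskip\noindent
(C3) Two edges $p(\vec d\,)$ and $\neg p(\vec d\,)$, which test the predicate $p$.

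\smallskip\noindent
(C4) One edge $d:=d'$, which copies a register.

\smallskip\noindent
(C5) One edge $a:=aA$, where $A$ is an $h\times h$ matrix whose entries are polynomials, with integer coefficients, in terms of the form $f(\vec d\,)$.

\smallskip\noindent
The $\act{read}$ and $\act{dec}$ edges are called \emph{consuming}. Every cycle must contain a consuming edge.
\end{definition}

Initially the counters are $0$, the registers are $\bot$, and $a=(1,0,\dots,0)$. The \emph{result} is the value of $a_h$ at the final node. Affine updates are obtained by keeping $a_1=1$.

The \emph{size} of an input is the total length of its lists plus the sum of the numbers in its number lists. Every consuming edge decreases the size of the remaining lists plus the sum of the counters, so every execution terminates.

\begin{example}
Inline the calls to \texttt{take} in Figure~\ref{fig:jobs} and keep \texttt{u} and \texttt{v} in the control. We obtain single-pass programs with two number lists and at most three counters. The outer loop of \texttt{par} is repeated only after a successful decrement, so every cycle contains a consuming edge.\hfill$\Box$
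\end{example}

A program is translated into linear CHCs by taking a predicate for each node, a clause for each edge, and a fact for the final node. Let $P$ and $Q$ be programs over the same lists and variables, and let $\mathit{out}_P$ and $\mathit{out}_Q$ be their input/result relations. We say that $P$ and $Q$ are \emph{equivalent} if their clauses, together with

\smallskip
\emph{EQ}:\quad $\mathit{false}\leftarrow Y1\neq Y2,\ \mathit{out}_P(S_1,\dots,S_k,Y1),\ \mathit{out}_Q(S_1,\dots,S_k,Y2)$
\smallskip

\noindent are satisfiable under every interpretation. A \emph{counterexample} is an input on which the results differ under some interpretation. Thus $P$ and $Q$ are equivalent if and only if there is no counterexample.

It is convenient to make programs consume their whole input. To \emph{drain} a counter $c$ is to pass through a new node with a loop $\act{dec}(c)$ and an exit $\act{zero}(c)$. We make two changes.

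(i) Each edge $\act{read}(s,c)$ into a counter is replaced by a path that performs $a:=a$, drains $c$, and then performs $\act{read}(s,c)$.

(ii) From the old final node we drain all counters. Then we read each list until $\act{empty}$ holds, draining every number that is read. The node reached at the end is the new final node.

We call the resulting graph \emph{tidy}. Every cycle still contains a consuming edge. A path from the initial node to the final node is called \emph{complete}. The branch introduced in~(i) can be completed only if $s$ is not empty. Hence, for each input and interpretation, exactly one complete path is executable, and its result is that of the original program. Moreover, every complete path has these properties:

\smallskip
(T1) it contains $\act{empty}(s)$ for every list $s$;

(T2) after each read into a counter $c$, the action $\act{zero}(c)$ occurs before the next read into $c$ and before the end.
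\smallskip

From now on $P$ and $Q$ are tidy. Let $B$ be the number of expressions $p(\vec d\,)$, and let $|P|$ be the number of nodes of $P$. We put
\[ N=2^k\,r^r\,3^B\,h\,(|P|+|Q|). \]

\section{Colourings and Preservation of Counterexamples}\label{sec:col}

We first record the counterexamples of a given size by polynomials.

A \emph{shape} is a tuple $\lambda=(\ell_1,\dots,\ell_k)$ of list lengths. Its set of \emph{cells} is $Z_\lambda=\{(i,j)\mid 1\le i\le k,\ 1\le j\le \ell_i\}$. A \emph{skeleton} is a pair $x=(\lambda,\nu)$, where $\nu$ assigns a natural number to each cell of a number list. Thus a skeleton is an input without its data, and its size is $|Z_\lambda|+\sum_z\nu(z)$. We use an extra cell $0$ to stand for $\bot$.

For a set $X$, let $R_X$ be the ring of polynomials over $\mathbb Z$ in the indeterminates $t[z]$, $p[\vec z\,]$ and $f[\vec z\,]$. Here $z\in X$, the symbols $p$ and $f$ are predicate and function symbols, and $\vec z$ is a tuple over $X$ of the right length.

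We execute a complete path on a skeleton $x$ by letting the registers hold cells instead of data. The path \emph{fits} $x$ if all its $\act{empty}$, $\act{read}$, $\act{zero}$ and $\act{dec}$ actions are enabled. Each test on a fitting path asserts or denies an indeterminate $p[\vec z\,]$, and each update uses a matrix over the indeterminates $f[\vec z\,]$. The path is \emph{consistent} if no indeterminate is both asserted and denied.

\begin{definition}[Symbolic Result]
The \emph{weight} of a consistent fitting path with update matrices $A_1,\dots,A_q$ is
\[ \prod_{p[\vec z\,]\text{ asserted}}p[\vec z\,]\ \cdot\prod_{p[\vec z\,]\text{ denied}}(1-p[\vec z\,])\ \cdot\ (A_1\cdots A_q)_{1,h}, \]
where each indeterminate occurs once in the first two products. The \emph{symbolic result} $\res_P(x)\in R_{Z_\lambda\cup\{0\}}$ is the sum of the weights of the consistent complete paths of $P$ that fit $x$.
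\end{definition}

\begin{lemma}\label{lem:sym}
There is a counterexample with skeleton $x$ if and only if $\res_P(x)\neq\res_Q(x)$.
\end{lemma}

\begin{proof}
Assign $0$ or $1$ to every $p[\vec z\,]$. Exactly one complete path that fits $x$ agrees with this assignment. Its first two products become $1$, and every other weight becomes $0$. Hence, given data and an interpretation, we obtain the result of $P$ by evaluating $\res_P(x)$ at the values of the predicates and functions on the data. So equal symbolic results give equal results.

Conversely, $\res_P(x)-\res_Q(x)$ is multilinear in the $p[\vec z\,]$. If it is nonzero, it stays nonzero under some $0/1$ assignment to them, and then under some integer assignment to the $f[\vec z\,]$. Take the cells themselves as data, and read the interpretation from these assignments.
\end{proof}

For a shape $\lambda$ and $j\ge0$ we define
\[ G_{\lambda,j}=\sum_{\nu:\ (\lambda,\nu)\text{ has size } j}\bigl(\res_P(\lambda,\nu)-\res_Q(\lambda,\nu)\bigr)\prod_z t[z]^{\nu(z)} . \]
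Symbolic results contain no $t[z]$. So, by Lemma~\ref{lem:sym}, $G_{\lambda,j}\neq0$ if and only if there is a counterexample of shape $\lambda$ and size $j$.

\begin{definition}[Colouring]
Let $\Gamma$ be a finite set containing $0$. A \emph{colouring} of $\lambda$ is a map $\kappa:Z_\lambda\to\Gamma$, extended by $\kappa(0)=0$. For $G\in R_{Z_\lambda\cup\{0\}}$, we obtain $\kappa(G)\in R_\Gamma$ by applying $\kappa$ to the indices of all indeterminates. By $W_\kappa$ we denote the $k$-tuple of words over $\Gamma$ formed by the colours of the $k$ lists. It determines both $\lambda$ and $\kappa$.
\end{definition}

A permutation $\pi$ of $\Gamma$ that fixes $0$ induces an automorphism of $R_\Gamma$. Therefore
\begin{equation}\label{eq:perm}
(\pi\circ\kappa)(G)=0\quad\text{if and only if}\quad\kappa(G)=0 .
\end{equation}
In contrast, identifying colours may lose counterexamples.

\begin{example}
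Let $P$ return the first element of a number list and $Q$ the second, both returning $0$ if the list has fewer than two elements. The least counterexamples are $[1,0]$ and $[0,1]$. For the shape with two cells $z_1,z_2$ we get $G_{\lambda,3}=t[z_1]-t[z_2]$, which vanishes if the two cells have the same colour.\hfill$\Box$
\end{example}

The coloured polynomials are computed by automata whose size depends on the number of colours, and not on the number of cells.

\begin{definition}[Weighted $k$-Tape Automaton]
A \emph{weighted $k$-tape automaton over $\Gamma$} has finitely many states, each with an integer initial weight and an integer final weight, and finitely many transitions with weights in $R_\Gamma$. A transition is either \emph{silent} or \emph{consuming}. A consuming transition may write one letter of $\Gamma$ on one tape. There is no cycle of silent transitions. The weight of a path is the product of the initial weight of its first state, the weights of its transitions, and the final weight of its last state. By $\mathcal A(W,j)$ we denote the total weight of the paths of $\mathcal A$ that write the tuple $W$ and have $j$ consuming transitions.
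\end{definition}

\begin{theorem}[Representation]\label{thm:aut}
For every $\Gamma$ one can construct a weighted $k$-tape automaton $\mathcal A_\Gamma$, with at most $N(|\Gamma|+1)^e$ states, such that
\[ \mathcal A_\Gamma(W_\kappa,j)=\kappa(G_{\lambda,j}) \]
for all shapes $\lambda$, colourings $\kappa:Z_\lambda\to\Gamma$, and $j\ge0$.
\end{theorem}

\noindent\emph{Proof.} See the Appendix.\hfill$\Box$
\medskip

For the rest of this section we fix $n\ge1$ and $\lambda$ such that $G=G_{\lambda,n}$ is nonzero. In particular $|Z_\lambda|\le n$. We put
\[ \Gamma=\{0,1,\dots,n\},\qquad w=N(n+2)^g . \]

\begin{lemma}\label{lem:rank}
Cut a list $s_i$ into a non-empty prefix and a non-empty suffix, and fix the colours of the other lists. Consider the matrix whose rows are the colourings of the prefix, whose columns are the colourings of the suffix, and whose entries are the corresponding polynomials $\kappa(G)$. Its rank over the field of fractions of $R_\Gamma$ is at most $w$.
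\end{lemma}

\begin{proof}
By Theorem~\ref{thm:aut}, each entry is a sum over paths of $\mathcal A_\Gamma$. Split each path just after the transition that writes the last letter of the prefix. At that point record the state, the number of letters written on each other tape, and the number of consuming transitions taken. There are at most $N(n+2)^e(n+1)^k\le w$ records. For a fixed record, the total weight of the first parts depends only on the row, and that of the second parts only on the column. So the matrix is a sum of at most $w$ matrices of rank at most one.
\end{proof}

A \emph{block} is a set of consecutive cells of one list. Its colours are \emph{private} if they are different from $0$ and occur nowhere outside the block. The next lemma shows that two adjacent blocks can share almost all their colours.

\begin{lemma}\label{lem:merge}
Suppose that $\kappa(G)\neq0$, and that $B_1$ and $B_2$ are adjacent blocks of one list, with sets $U_1$ and $U_2$ of private colours. Then $B_2$ can be recoloured with colours from $U_1\cup U_2$ so that $G$ stays nonzero and $B_1\cup B_2$ has at most $\max(|U_1|,|U_2|)+\log w$ colours.
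\end{lemma}

\begin{proof}
For a partial injection $\mu$ from $U_2$ to $U_1$, let $\kappa_\mu$ be obtained from $\kappa$ by replacing each $\beta\in\mathrm{dom}\,\mu$ by $\mu(\beta)$. Choose $\mu$ with $\kappa_\mu(G)\neq0$ and with a domain of largest size. This is possible because the empty map qualifies. Put
\[ s=\min(|U_1|,|U_2|)-|\mathrm{dom}\,\mu| . \]
Under $\kappa_\mu$ the set $B_1\cup B_2$ has $\max(|U_1|,|U_2|)+s$ colours. So it suffices to prove $2^s\le w$.

Choose distinct $\alpha_1,\dots,\alpha_s\in U_1$ outside the range of $\mu$, and distinct $\beta_1,\dots,\beta_s\in U_2$ outside its domain. Under $\kappa_\mu$, each $\alpha_i$ occurs only in $B_1$ and each $\beta_i$ only in $B_2$. For $I,J\subseteq\{1,\dots,s\}$, obtain $\kappa^{I,J}$ from $\kappa_\mu$ by two replacements:

\smallskip
in $B_1$, replace $\alpha_i$ by $\beta_i$ for every $i\in I$;

in $B_2$, replace $\beta_i$ by $\alpha_i$ for every $i\in J$.
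\smallskip

\noindent Let $\pi_I$ exchange $\alpha_i$ and $\beta_i$ for every $i\in I$. Let $\mu'$ extend $\mu$ by $\beta_i\mapsto\alpha_i$ for every $i$ that belongs to exactly one of $I$ and $J$. Inspection of the four cases for each $i$ gives
\[ \kappa^{I,J}=\pi_I\circ\kappa_{\mu'} . \]
If $I=J$, then $\mu'=\mu$, and $\kappa^{I,J}(G)\neq0$ by~\eqref{eq:perm}. If $I\neq J$, then $\mu'$ has a larger domain than $\mu$, and $\kappa^{I,J}(G)=0$ by~\eqref{eq:perm} and the choice of $\mu$.

Hence the $2^s\times2^s$ matrix $(\kappa^{I,J}(G))_{I,J}$ is diagonal, with nonzero diagonal entries. It is a submatrix of the matrix of Lemma~\ref{lem:rank} for the cut between $B_1$ and $B_2$. Therefore $2^s\le w$.
\end{proof}

\begin{theorem}[Preservation of Counterexamples]\label{thm:few}
There is a colouring $\kappa$ with $\kappa(G)\neq0$ that gives the cells of $Z_\lambda$ at most $k\,(1+\lceil\log n\rceil\log w)$ colours.
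\end{theorem}

\begin{proof}
Start from an injective colouring into $\{1,\dots,n\}$. It only renames indeterminates, so $G$ stays nonzero. Regard each cell as a block, with one private colour.

Now proceed in rounds. In each round, group the blocks of each list into adjacent pairs, leaving at most one block unpaired. Merge the pairs one after another by Lemma~\ref{lem:merge}. After each merge the polynomial is still nonzero and all blocks still have private colours. After $j$ rounds every block has at most $1+j\log w$ colours. After $\lceil\log n\rceil$ rounds every non-empty list is a single block.
\end{proof}

\section{Deciding Equivalence}\label{sec:dec}

The following lemma is the argument of Harju and Karhum\"aki~\cite{HK}, in the form that we need. It uses two classical facts. First, a direct product of free groups has a total order that is invariant under left and right multiplication. Second, the group algebra over a field of any group with such an order embeds into a division ring (Malcev~\cite{Mal}, Neumann~\cite{Neu}).

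\begin{lemma}\label{lem:hk}
Let $\mathcal A$ be a weighted $k$-tape automaton with $H$ states. If $\mathcal A(W,j)=0$ for all $W$ and all $j<H$, then $\mathcal A(W,j)=0$ for all $W$ and $j$.
\end{lemma}

\begin{proof}
Let $K$ be the field of fractions of $R_\Gamma$. By the facts above, the monoid algebra $K[\Gamma^*\times\dots\times\Gamma^*]$ embeds into a division ring $\mathbb K$. Label each transition by its weight times the tuple that it writes. Let $E$ and $C$ be the resulting matrices of the silent and of the consuming transitions. Since $E$ is nilpotent, the sum $E^*=I+E+E^2+\cdots$ is finite. Let $v$ be the row of initial weights, $u$ the column of final weights, and $M=E^*C$. Then
\[ vM^jE^*u=\sum_W\mathcal A(W,j)\,W . \]
The left vector space $\mathbb K^H$ has dimension $H$. So, for some $i\le H$, the row $vM^i$ is in the left span of $v,vM,\dots,vM^{i-1}$. This span is then closed under right multiplication by $M$, and it contains every $vM^j$. By hypothesis its generators annihilate $E^*u$. Hence $vM^jE^*u=0$ for all $j$. The tuples $W$ are linearly independent over $K$, and the claim follows.
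\end{proof}

\begin{theorem}[Decidability of Equivalence]\label{thm:main}
Suppose that the single-pass programs $P$ and $Q$ are not equivalent, and let $n$ be the least size of a counterexample. Then either $n<N$ or
\begin{equation}\label{eq:self}
n<N\,(3g\log n)^{2e}.
\end{equation}
In both cases $n<n_0$, where $n_0=N^2(12g^2)^{4e}$. Hence equivalence of single-pass programs is decidable.
\end{theorem}

\begin{proof}
Assume $n\ge N$, so that $n\ge2$. Choose $\lambda$ with $G_{\lambda,n}\neq0$, and take the colouring $\kappa$ of Theorem~\ref{thm:few}. Let $\Gamma'$ consist of $0$ and the colours used by $\kappa$.

We have $\lceil\log n\rceil\le2\log n$ and
\[ \log w=\log N+g\log(n+2)\le(1+2g)\log n\le3g\log n . \]
Since $k+2\le kg$, we get
\[ |\Gamma'|+1\le2+k+6kg\log^2n\le7kg\log^2 n\le(3g\log n)^2 . \]

By the minimality of $n$, all polynomials $G_{\lambda',j}$ with $j<n$ are zero. By Theorem~\ref{thm:aut}, $\mathcal A_{\Gamma'}(W,j)=0$ for all $W$ and all $j<n$, whereas $\mathcal A_{\Gamma'}(W_\kappa,n)\neq0$. By Lemma~\ref{lem:hk}, $n$ is smaller than the number of states of $\mathcal A_{\Gamma'}$. That number is at most $N(|\Gamma'|+1)^e$, which proves~\eqref{eq:self}.

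Put $L=\log n$. Since $\log y\le y$ for $y>0$, we have $\log L\le L/(4e)+\log(4e)$. Taking logarithms in~\eqref{eq:self} gives
\[ L<\log N+2e\log(3g)+L/2+2e\log(4e). \]
Thus $L<2\log N+4e\log(12ge)$. Since $e\le g$, we get $n<n_0$.

Finally, there are finitely many skeletons of size less than $n_0$, and their symbolic results are computable. By Lemma~\ref{lem:sym}, comparing them decides equivalence.
\end{proof}

For fixed $k$, $m$ and $r$, the two bounds together give $n=O(N\log^{2e}N)$. The skeletons need not be enumerated, as Algorithm~1 shows.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1:} The equivalence test.

\smallskip
\textbf{Input:} Two single-pass programs $P$ and $Q$.

\textbf{Output:} Whether $P$ and $Q$ are equivalent.

\smallskip
Make $P$ and $Q$ tidy, compute $n_0$, and construct $\mathcal A_\Gamma$ for $\Gamma=\{0,\dots,n_0\}$.

For each $j<n_0$ and each shape $\lambda$ with at most $j$ cells:

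\quad choose an injective colouring $\kappa:Z_\lambda\to\{1,\dots,n_0\}$;

\quad if the polynomial $\mathcal A_\Gamma(W_\kappa,j)$ is nonzero, return \emph{not equivalent}.

Return \emph{equivalent}.
}}
\medskip

\begin{theorem}[Complexity]\label{thm:rp}
Fix $k$, $m$, $r$ and the predicate symbols, and write the exponents in update matrices in unary. Then equivalence of single-pass programs is in $\mathrm{coRP}$.
\end{theorem}

\begin{proof}
Algorithm~1 is correct by Theorems~\ref{thm:aut} and~\ref{thm:main}. The number $n_0$, the size of $\mathcal A_\Gamma$, and the number of pairs $(\lambda,j)$ are polynomial in the size of the programs.

The polynomial $\mathcal A_\Gamma(W_\kappa,j)$ is a sum over the paths of an acyclic graph of polynomial size. A vertex of this graph consists of a state, the number of letters written on each tape, and the number of consuming transitions taken. Hence the polynomial has polynomially bounded degree and polynomially many indeterminates, and it can be evaluated at an integer point in polynomial time by dynamic programming.

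Evaluate it at a point whose coordinates are chosen at random from a set of integers of size at least twice the degree. The zero polynomial always gives $0$. By the Schwartz--Zippel lemma~\cite{Sch}, a nonzero polynomial gives a nonzero value with probability at least $1/2$.
\end{proof}

\section{Case Studies: Relational Program Properties}\label{sec:cases}

We now apply Theorem~\ref{thm:main} to some of the relational properties considered in~\cite{DFPP}, and we show two limits of the result.

\subsection{Loop Optimizations at a Schematic Level}

Theorem~\ref{thm:main} decides whether fusing, splitting, reordering or pipelining loops is correct for all interpretations, provided that the programs before and after the change are single-pass. For instance, one program may merge two lists under an uninterpreted comparison, summing $f(d)$ over the elements as it meets them, while the other sums over the first list and then over the second.

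\emph{Integer data.} Suppose that the data are integers, that $\bot$ is an arbitrary integer, and that a unary symbol $\mathit{val}$ must be interpreted as the identity. Lemma~\ref{lem:sym} still holds. Indeed, a nonzero polynomial is nonzero at some integer point whose coordinates $\mathit{val}[z]$ are pairwise distinct, and these coordinates can be taken as the data. So the same algorithm applies to programs that compute directly with the list elements, such as dot products or Horner's rule.

\emph{Lists as results.} Suppose that the programs append the contents of registers to an output list. Take new function symbols $f$ and $b$, of arity one and zero, and new accumulators $y$ and $u$, set to $0$ and $1$. Replace the output of $d$ by $y:=y+u\cdot f(d)$, followed by $u:=u\cdot b$. The output $[\delta_1,\dots,\delta_q]$ yields $y=\sum_j f(\delta_j)\,b^{j-1}$, and different lists yield different values for suitable $f$ and $b$. The control does not depend on $f$ or $b$. So equality of the output lists is decidable.

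\subsection{Non-interference}

Divide the input lists of $P$ into public and secret ones. Then $P$ is \emph{non-interferent} if, under every interpretation, its result depends only on the public lists.

\begin{corollary}
Non-interference of single-pass programs is decidable.
\end{corollary}

\begin{proof}
Add a second copy of every secret list. Let $P'$ be $P$ reading the second copies instead of the first. Then $P$ is non-interferent if and only if $P$ and $P'$ are equivalent.
\end{proof}

\subsection{Programs on Lists of Lists}

Extend the language with input lists whose elements are \emph{rows}, that is, lists of integers called \emph{entries}. A row can be read into a \emph{cursor}. A cursor can be tested for emptiness and otherwise advanced, which moves its first entry into an \emph{entry variable}. Reading a row and advancing a cursor count as consuming. Entry variables are initially $0$. They may occur in update matrices, but not in tests. Several rows of the same list may be open at once, each for an unbounded time.

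When everything except the entries is fixed, the result of such a program is a polynomial in the entries. The program has \emph{degree at most $\delta$} if all these polynomials do. For example, a sum of dot products of rows has degree at most~$2$.

\begin{corollary}
Given $\delta$ and two such programs of degree at most $\delta$, it is decidable whether they are equivalent.
\end{corollary}

\begin{proof}
A nonzero polynomial of degree at most $\delta$ stays nonzero when all variables outside one of its monomials are set to $0$. So it suffices to compare the programs on inputs whose rows have the form $0^{n_0}x_10^{n_1}\cdots x_q0^{n_q}$, with $q\le\delta$.

Encode a list of such rows by a number list, which holds $q,n_0,\dots,n_q$ for each row, and a data list, which holds $x_1,\dots,x_q$. The values of the $x_i$ are given by a new unary function symbol. To make every pair of lists denote a list of rows, cap $q$ at $\delta$ and treat missing numbers and missing entries as~$0$.

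Simulate a cursor by $\delta+1$ counters and $\delta$ registers, loaded when the row is read, keeping $q$ and the index of the current segment in the control. Simulate an entry variable by a register and a control flag that indicates the value $0$. Advancing a cursor either decrements a counter or increases the segment index, which is reset only when a row is read. So every cycle still contains a consuming edge. The simulating programs are single-pass, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Limits of Decidability}

Both the single use of numbers and the equality in clause \emph{EQ} are needed. The two reductions below are standard.

\begin{theorem}[Undecidability]
The following problems are undecidable: (i)~equivalence of single-pass programs extended with an action $c:=c'$ that copies a counter; (ii)~whether the result of one single-pass program is always at most that of another.
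\end{theorem}

\begin{proof}
(i) Simulate a two-counter machine started with zero counters~\cite{Min}. Before each step, read a number into a spare counter $c$, returning $0$ if the list is empty. Zero tests and decrements are available directly. To increment $x$, copy $c$ into $c'$, check that $c'=x+1$ by decrementing $c'$ and $x$ together, and copy $c$ into $x$. Return $0$ if a check fails, and $1$ if the machine halts. This program is equivalent to the constant $0$ if and only if the machine does not halt.

(ii) We follow Rabin and Scott~\cite{RS}. Take an instance $(u_i,v_i)_i$ of the Post correspondence problem, and code indices and letters by numbers. Let $P$ return $1$ if $s_1$ is a non-empty list $i_1,\dots,i_q$ of indices and $s_2$ spells $u_{i_1}\cdots u_{i_q}$, and return $0$ otherwise. Let $Q$ return $0$ if $s_1$ is such a list and $s_2$ spells $v_{i_1}\cdots v_{i_q}$, and return $1$ otherwise. The inequality fails on some input if and only if the instance has a solution.
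\end{proof}

\section{Related Work and Conclusions}\label{sec:rel}

Predicate Pairing~\cite{DFPP} chooses an alignment heuristically and leaves the invariant to a CHC solver. Later methods search for the alignment and the invariant together~\cite{FV,ISV,SGSV}. They apply to far more programs than ours, but they can succeed only if a suitable invariant is expressible, and they are not decision procedures. Even the existence of a convex polyhedral invariant is undecidable for programs with linear arithmetic~\cite{Mon}. Our procedure looks for neither an alignment nor an invariant.

The closest earlier result is that of Harju and Karhum\"aki~\cite{HK}, from which we take Lemma~\ref{lem:hk}. Worrell~\cite{Wor} gave another proof, and a randomized polynomial-time algorithm for a fixed number of tapes. In our setting these results cover the programs that have no data lists and use up each number before reading the next one from the same list. The new difficulty is that a program may hold a cell for an unbounded time, and that the two programs need not hold the same cells. Theorem~\ref{thm:few} and the inequality~\eqref{eq:self} are what overcome it.

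For programs with a \emph{single} input sequence, equivalence is known to be decidable in models that are richer than ours in other respects. These include streaming transducers over ordered data~\cite{AC}, polynomial automata~\cite{BDSW}, and weighted register automata~\cite{BKM}. There the two programs are in step by construction.

Our proof borrows several ideas from algebraic complexity. The replacement of tests by $p$ and $1-p$ is due to Blum, Chandra and Wegman~\cite{BCW}. The bound on rank across a cut in Lemma~\ref{lem:rank} follows Nisan~\cite{Nis}. Merging adjacent blocks in logarithmically many rounds follows the hitting-set construction of Forbes and Shpilka~\cite{FS}. The diagonal matrix in Lemma~\ref{lem:merge} is a fooling-set argument. It is close to the lower bound of Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW} for multiples of products of differences of variables.

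Equivalence of programs with uninterpreted symbols is undecidable in general~\cite{LPP}, and the published decidable classes are narrow (see the discussion in~\cite{DHL}). To our knowledge, the problem is still open for Paterson's free and liberal schemas, and we do not settle it. Our proof relies on the fact that an inner loop consumes a \emph{number}, which is described by one indeterminate. If inner loops may branch on the elements of inner lists, we do not know how to describe those lists with few states. This resembles the question of Bogdanov and Wee~\cite{BW} on testing noncommutative branching programs with small matrices. Interpreted comparisons between data, and updates that multiply accumulators together, are also outside our result.

In conclusion, for single-pass programs the equivalence clauses can be decided however far apart the two executions drift. We have not implemented Algorithm~1, and its practical use alongside Predicate Pairing remains to be assessed.

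\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:aut}}

\begin{proof}
The automaton does not read a skeleton. It follows a path of a program, and the path determines the skeleton.

\medskip
\noindent(\emph{Paths and skeletons.}) Call a complete path \emph{regular} if it satisfies two conditions:

\smallskip
(a) no read from a list $s$ occurs after $\act{empty}(s)$;

(b) every $\act{dec}(c)$ is preceded by a read into $c$, with no $\act{zero}(c)$ in between.
\smallskip

\noindent Associate a skeleton with a regular path as follows. The length $\ell_i$ is the number of reads from $s_i$. If cell $z$ is read into counter $c$, then $\nu(z)$ is the number of actions $\act{dec}(c)$ between that read and the next read into $c$, or the end of the path. The size of this skeleton is the number of consuming edges of the path.

We claim that a complete path fits a skeleton $x$ if and only if it is regular and $x$ is its skeleton.

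Suppose that the path fits $x$. Then (a) and (b) hold, because an empty list cannot be read and a zero counter cannot be decremented. By (T1) all cells of $x$ are read. By (T2) each number $\nu(z)$ is decremented to zero. So $x$ is the skeleton of the path.

Conversely, execute a regular path on its own skeleton. Every $\act{read}$ and $\act{dec}$ is enabled by the definition of that skeleton. By (a), $\act{empty}(s)$ occurs only after all reads from $s$. By (b), $\act{zero}(c)$ occurs only before the first read into $c$, or after all the decrements of the number last read into $c$. So these actions are enabled too.

\medskip
\noindent(\emph{States.}) A state of $\mathcal A_\Gamma$ is a tuple $(q,T,\chi,\sim,\rho,\varphi,i)$, where:

\smallskip
$q$ is a node of the disjoint union of $P$ and $Q$;

$T$ is a set of lists, those found empty;

$\chi$ maps each counter to a colour or to a symbol $*$, which means that it is known to be zero;

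$\sim$ is an equivalence relation on the registers;

$\rho$ maps each register to a colour;

$\varphi$ maps each expression $p(\vec d\,)$ to \emph{true}, \emph{false} or \emph{unknown};

$i\in\{1,\dots,h\}$ is the index of an accumulator.
\smallskip

\noindent There are at most $(|P|+|Q|)\,2^k(|\Gamma|+1)^m\,r^r\,|\Gamma|^r\,3^B h\le N(|\Gamma|+1)^e$ states.

There are two initial states, at the initial nodes of $P$ and $Q$, with initial weights $1$ and $-1$, respectively. In both, $T=\emptyset$, all counters are mapped to $*$, all registers are equivalent and have colour $0$, all expressions are unknown, and $i=1$. A state has final weight $1$ if $q$ is a final node and $i=h$. All other initial and final weights are $0$.

\medskip
\noindent(\emph{Transitions.}) Each edge from $q$ to $q'$ gives transitions that replace $q$ by $q'$. Components that are not mentioned stay unchanged, and weights that are not mentioned are $1$.

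\smallskip
\noindent(1) For $\act{empty}(s)$, a silent transition adds $s$ to $T$.

\smallskip
\noindent(2) For $\act{read}(s,x)$ with $s\notin T$, and for each $\alpha\in\Gamma$, a consuming transition writes $\alpha$ on the tape of $s$. If $x$ is a counter, it sets $\chi(x)=\alpha$. If $x$ is a register, it sets $\rho(x)=\alpha$, puts $x$ in a $\sim$-class of its own, and makes unknown all expressions that contain $x$.

\smallskip
\noindent(3) For $\act{zero}(c)$, a silent transition sets $\chi(c)=*$.

\smallskip
\noindent(4) For $\act{dec}(c)$ with $\chi(c)\neq*$, there is a consuming transition of weight $t[\chi(c)]$ that writes nothing.

\smallskip
\noindent(5) For $p(\vec d\,)$ or $\neg p(\vec d\,)$, there are two cases. If $\varphi$ gives a truth value to $p(\vec d\,)$, there is a silent transition exactly when this value agrees with the edge. Otherwise there is a silent transition of weight $p[\rho(\vec d\,)]$ or $1-p[\rho(\vec d\,)]$, respectively. It records the outcome on every $p(\vec d'\,)$ such that $\vec d'\sim\vec d$ componentwise.

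\smallskip
\noindent(6) For $d:=d'$, a silent transition computes the new $\sim$, $\rho$ and $\varphi$ by consulting the old ones with $d'$ in place of $d$.

\smallskip
\noindent(7) For $a:=aA$, and for each $i'$, a silent transition replaces $i$ by $i'$. Its weight is $A_{i,i'}$ with each $f(\vec d\,)$ replaced by $f[\rho(\vec d\,)]$.

\smallskip
\noindent Every cycle of $P$ or $Q$ contains a consuming edge, so there is no cycle of silent transitions.

\medskip
\noindent(\emph{Correctness.}) The side conditions of (2) and (4) enforce exactly (a) and (b). Along a path from an initial state, the following facts hold by induction:

\smallskip
$d\sim d'$ if and only if $d$ and $d'$ hold the same cell;

$\rho(d)$ is the colour of the cell held by $d$;

$\chi(c)$, if different from $*$, is the colour of the cell last read into $c$;

$\varphi(p(\vec d\,))$ is the outcome of the earlier tests of $p$ on the cells held by $\vec d$, and is unknown if there were none.
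\smallskip

\noindent For the last fact, note that after any step a tuple of held cells either was held before the step or contains the cell just read, which has never been tested. Note also that $\sim$ compares cells, and not colours. Thus (5) enforces exactly consistency, and it contributes one factor for each tested indeterminate.

Therefore the paths of $\mathcal A_\Gamma$ from an initial state to a state of final weight $1$ correspond bijectively to triples consisting of: (i)~a regular, consistent, complete path of $P$ or $Q$; (ii)~a colouring $\kappa$ of the shape of its skeleton $(\lambda,\nu)$; and (iii)~a sequence of accumulator indices that leads from $1$ to $h$ through its updates. Such a path writes $W_\kappa$, and its number of consuming transitions is the size of $(\lambda,\nu)$.

Summing over the index sequences gives the $(1,h)$ entry of the product of the update matrices. So a path of a program contributes the image under $\kappa$ of its weight times $\prod_z t[z]^{\nu(z)}$, with sign $+$ for $P$ and $-$ for $Q$. By the claim above, summing over the paths whose skeleton has shape $\lambda$ and size $j$ gives $\kappa(G_{\lambda,j})$.
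\end{proof}

\end{document}
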